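\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,a4wide,enumitem}
\setenumerate[0]{label=(\alph*)}

\newcommand\bx{\mathbf{x}}\newcommand\by{\mathbf{y}}\newcommand\bz{\mathbf{z}}
\newcommand\bp{\mathbf{p}}\newcommand\br{\mathbf{r}}\newcommand\bw{\mathbf{w}}
\newcommand\bn{\mathbf{n}}\newcommand\be{\mathbf{e}}
\newcommand\ZZ{\mathbb{Z}}\newcommand\QQ{\mathbb{Q}}\newcommand\RR{\mathbb{R}}
\newcommand\Proj{\mathbb{P}}\newcommand\cU{\mathcal{U}}
\newcommand\ee{\varepsilon}\newcommand\hh{\mathrm{h}}
\newcommand\hlambda{\widehat{\lambda}}\newcommand\homega{\widehat{\omega}}
\newcommand{\norm}[1]{\|#1\|}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
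\newtheorem*{Nota}{Notation}
\theoremstyle{remark}
\newtheorem{Exe}[Thm]{Example}
\numberwithin{equation}{section}

\title{Exponents of Diophantine approximation in dimension $2$\\ for numbers of doubling type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A real number $\xi$ is of doubling type if $(1,\xi,\xi^2)$ has rational approximations whose
exponent tends to $1$ and whose logarithmic height asymptotically doubles at each step. Unlike the
approximations to a number of Sturmian type, they need not obey any recurrence. We compute the
uniform exponents $\hlambda_2(\xi)$ and $\homega_2(\xi)$ of all these numbers. We deduce that either
$\homega_2(\xi)\leq 9/4$, or $\homega_2(\xi)=5/2$ and $\xi$ belongs to an explicit countable family.
The constant $9/4$ is optimal, and the countability persists when the doubling condition holds only
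approximately. The main step is an asymptotic formula for certain greatest common divisors.
\end{abstract}

{\footnotesize\textbf{MSC 2020}: 11J13 (Primary), 11J82, 11J87 (Secondary).

\textbf{Keywords}: simultaneous approximation, uniform exponents, greatest common divisors, Subspace Theorem.}

\section{Introduction}

Throughout, $\xi$ is a real number which is neither rational nor quadratic. We put
$\Xi=(1,\xi,\xi^2)$ and $L(\bx)=\norm{\bx\wedge\Xi}$, and we consider the two systems
\[
\norm{\bx}\leq X,\quad |\bx\cdot\Xi|\leq X^{-\omega}
\qquad\text{and}\qquad
\norm{\bx}\leq X,\quad L(\bx)\leq X^{-\lambda}
\]
in the unknown $\bx\in\ZZ^3\setminus\{0\}$. The uniform exponents $\homega_2(\xi)$ and
$\hlambda_2(\xi)$ are the suprema of the $\omega$ and of the $\lambda$ for which they can be solved for
all large $X$. Asking only for arbitrarily large $X$ defines $\omega_2(\xi)$ and $\lambda_2(\xi)$.
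Jarn\'ik \cite{Ja} proved that
\begin{equation}\label{eq:Jarnik}
\homega_2(\xi)=\frac{1}{1-\hlambda_2(\xi)}.
\end{equation}

Let $\gamma$ be the golden ratio. By the theorems of Dirichlet and of Davenport and Schmidt \cite{DS},
$\homega_2(\xi)$ lies in $[2,\gamma^2]$. Roy showed that the value $\gamma^2$ is attained \cite{R04}
and that the values of $\homega_2$ are dense in this interval \cite{R07}. Bugeaud and Laurent
\cite{BL} computed the exponents of Sturmian continued fractions, and Po\"els \cite{Po} united both
constructions in his numbers of Sturmian type. He recalls in \cite{Po} that the set of values of
$\homega_2$ is not known.

Results in the converse direction, which recover the structure of $\xi$ from the quality of its
approximations, are scarcer. Roy's extremal numbers obey a Fibonacci recurrence and form a countable
set \cite{R04}, and the recurrence persists when $\homega_2(\xi)$ is close to $\gamma^2$
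(see Zelo \cite{Ze}). Fischler \cite{Fi} studied the numbers which have approximations $\by_i$ with
\[
L(\by_i)\leq\norm{\by_i}^{-1+o(1)}\quad\text{and}\quad
\limsup_{i\to\infty}\frac{\log\norm{\by_{i+1}}}{\log\norm{\by_i}}<2.
\]
He showed that each approximation of this quality is then built from two earlier ones. We treat the
case where the ratio tends to $2$. There this conclusion fails, and a new point can be chosen freely
at every step.

\begin{Def}
Let $0<\ee\leq1/100$. An \emph{$\ee$-doubling sequence} for $\xi$ is a sequence $(\by_i)_{i\geq0}$ of
primitive points of $\ZZ^3$, none of them on the conic $x_0x_2=x_1^2$, whose norms $Y_i$ tend to
infinity and satisfy
\[
Y_i^{2-\ee}\leq Y_{i+1}\leq Y_i^{2+\ee}\quad\text{and}\quad L(\by_i)\leq Y_i^{-1+\ee}
\]
for all large $i$. A \emph{doubling sequence} is one which is $\ee$-doubling for every such $\ee$.
If $\xi$ has a doubling sequence, it is of \emph{doubling type}.
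\end{Def}

To state the results, set
\[
\det\bx=x_0x_2-x_1^2,\qquad b(\bx,\by)=x_0y_2+x_2y_0-2x_1y_1,\qquad
[\by,\bz]=b(\by,\bz)\,\by-\det(\by)\,\bz .
\]
The last expression is a special case of Roy's bracket \cite{R04}. Let $\cU$ be the complement of the
conic in $\Proj^2(\overline\QQ)$. Given an $\ee$-doubling sequence, let $\bz_i$ be a primitive integer point
proportional to $[\by_i,\by_{i+1}]$. Let $\varphi_i$ be the partial map from $\cU$ to itself given by
\[
\varphi_i(\bp)=[\bp,\bz_i]\qquad\text{when } b(\bp,\bz_i)\neq0 .
\]
For large $i$ it sends $\by_i$ to $\by_{i+1}$. We define
\begin{equation}\label{eq:J}
J_i=\{\,0\leq j<i\;;\;\varphi_{i-1}\circ\cdots\circ\varphi_{j+1}(\bz_j)=\bz_i\,\},\qquad
\nu_i=\sum_{j\in J_i}2^{j-i},\qquad \nu=\liminf_{i\to\infty}\nu_i .
\end{equation}
The condition on $j$ means that the left hand side is defined and equals $\bz_i$ in $\Proj^2$. For
$j=i-1$ the composition is the identity.

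\begin{Thm}\label{thm:formula}
For each $\eta>0$ there is $\ee>0$ such that, for every $\xi$ and every $\ee$-doubling sequence for $\xi$,
\[
\Big|\hlambda_2(\xi)-\frac1{2-\nu}\Big|\leq\eta .
\]
For a doubling sequence we therefore have $\hlambda_2(\xi)=1/(2-\nu)$ and
$\homega_2(\xi)=(2-\nu)/(1-\nu)$.
\end{Thm}

So the uniform exponents of a number of doubling type depend only on the algebraic relations
\eqref{eq:J} between the points $\bz_i$. The shortest of these relations after $\bz_i=\bz_{i-1}$ gives
the following family.

\begin{Def}
The number $\xi$ is of \emph{Jacobsthal type} if $\Xi$ is the limit in $\Proj^2(\RR)$ of a sequence
$(\by_i)$, where $\by_i$ and $\bz_i$ are rational points of $\cU$ which satisfy
\[
\by_{i+1}=[\by_i,\bz_i]\quad\text{and}\quad \bz_{i+1}=[\bz_{i-1},\bz_i]
\]
in $\Proj^2$ for all large $i$.
\end{Def}

Such a number is determined by three rational points, so the family is countable. The name refers to the
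Jacobsthal numbers $2^{i-2}+2^{i-4}+\cdots$, which appear here in $2^i\nu_i$.

\begin{Thm}\label{thm:gap}
If $\xi$ is of doubling type, then one of the following holds.
\begin{enumerate}
\item The number $\xi$ is of Jacobsthal type and
$\big(\lambda_2(\xi),\hlambda_2(\xi),\omega_2(\xi),\homega_2(\xi)\big)=\big(1,\tfrac35,5,\tfrac52\big)$.
\item We have $\homega_2(\xi)\leq9/4$.
\end{enumerate}
If any three consecutive terms of the doubling sequence are linearly independent, then $9/4$ may be
replaced by $13/6$. Both bounds are attained.
\end{Thm}

\begin{Thm}\label{thm:rigid}
For each $w>9/4$ there is $\ee>0$ with the following property. Every $\xi$ which has an
$\ee$-doubling sequence and satisfies $\homega_2(\xi)\geq w$ is of Jacobsthal type. In particular there
are only countably many such $\xi$.
\end{Thm}

Thus rigidity is not confined to a neighbourhood of the extremal numbers. These theorems fall short
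of a description of the whole spectrum of $\homega_2$: they say nothing about numbers which have no
$\ee$-doubling sequence.

\medskip
Here is the plan of the proof. In Section~\ref{sec:doubling} we show that the points $\bz_i$ are small, and that
$\hlambda_2(\xi)$ is governed by the greatest common divisor $N_i$ of the coordinates of
$\by_i\wedge\bz_i$. Each $j\in J_i$ contributes to $N_i$ a factor of size about $Y_j$. This comes from the
fact that the square of a $2\times2$ matrix is scalar modulo its trace, a mechanism familiar from the
period doubling Hamiltonian \cite{BBG}. The difficulty is to prove that $N_i$ has no other large factor.

To this end we pull the congruence $\by_i\wedge\bz_i\equiv0$ back through $\ell$ of the maps $\varphi_j$
(Section~\ref{sec:gcd}). Modulo the unexplained part of $N_i$, the point $\by_{i-\ell}$ then belongs to a
set of at most $2^\ell$ algebraic points. They lie on a curve of degree about $2^{\ell/2}$, whereas
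$\log Y_{i-\ell}$ is about $2^{-\ell}\log Y_i$. So the unexplained part is small, unless $\by_{i-\ell}$ lies
on the curve. Greatest common divisors of this kind were studied by Silverman \cite{Si}, and a similar
comparison of degrees is used by Matsuzawa \cite{Ma} for the orbits of one fixed map. Here the maps, and
with them the curve, change with $i$. We rule out the exceptional case in Section~\ref{sec:measure} by a
transcendence measure, following the method of Adamczewski and Bugeaud \cite{AB}.
Section~\ref{sec:nu} bounds $\nu$, Section~\ref{sec:examples} gives the examples which show that the
constants are sharp, and Section~\ref{sec:proofs} completes the proofs.

\section{Notations}\label{sec:notations}

We write $\norm{\cdot}$ for the Euclidean norm of a vector, or of the coefficient vector of a polynomial.
The \emph{content} of a non-zero integer vector is the greatest common divisor of its coordinates. We write
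$\hh$ for the absolute logarithmic Weil height of an algebraic number or of a projective point, and we put
$H=e^{\hh}$. Constants implied by $\ll$ and $\asymp$ may depend on $\xi$ and on its sequence, but not on
the index. A vector and its class in $\Proj^2$ are denoted by the same letter.

Since $b(\bx,\bx)=2\det\bx$, direct expansion gives
\begin{equation}\label{eq:bracket}
\det[\by,\bz]=\det(\by)^2\det(\bz)\quad\text{and}\quad[\by,[\by,\bz]]=\det(\by)^2\,\bz .
\end{equation}
Writing each vector $\bx$ as $x_0\Xi+O(L(\bx))$, one obtains the standard estimates (see \cite{R04})
\begin{equation}\label{eq:estimates}
\begin{gathered}
|\det\bx|\ll\norm{\bx}L(\bx),\qquad \norm{\bx\wedge\by}\ll\norm{\bx}L(\by)+\norm{\by}L(\bx),\\
\norm{[\bx,\by]}\ll\norm{\bx}^2L(\by)+\norm{\by}L(\bx)^2 .
\end{gathered}
\end{equation}

\begin{Lem}\label{lem:fibres}
The fibre of $\varphi_i$ above $\bz_i$ is $\{\bz_i\}$. If $\bp\in\cU\setminus\{\bz_i\}$ is represented by a
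vector with $\det\bp=\det\bz_i$, then the fibre above $\bp$ consists of those of the two points
$\bz_i\pm\bp$ which lie in $\cU$.
\end{Lem}

\begin{proof}
Write $\bz=\bz_i$. We have $[\bz,\bz]=\det(\bz)\bz$ and $[\by,\bz]\wedge\bz=b(\by,\bz)\,\by\wedge\bz$, which
gives the first claim. If $\varphi_i(\by)=\bp$, then $[\by,\bz]=\pm\det(\by)\bp$ by \eqref{eq:bracket}, so
$b(\by,\bz)\by=\det(\by)(\bz\pm\bp)$. Conversely, for $\by=\bz\pm\bp$ we have $b(\by,\bz)=\det\by$, hence
$[\by,\bz]=\pm\det(\by)\bp$.
\end{proof}

\section{Doubling sequences}\label{sec:doubling}

In this section we reduce the computation of $\hlambda_2(\xi)$ to that of a sequence of contents.

\begin{Nota}
Until the end of Section~\ref{sec:nu}, $(\by_i)$ is an $\ee$-doubling sequence for $\xi$. We put
$L_i=L(\by_i)$ and $t_i=b(\by_i,\bz_i)$. By \eqref{eq:bracket} we have $\det\bz_i\neq0$, and there is a
non-zero integer $g_i$ such that
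\begin{equation}\label{eq:rec}
g_i\,\by_{i+1}=[\by_i,\bz_i]=t_i\,\by_i-\det(\by_i)\,\bz_i .
\end{equation}
For large $i$ the points $\by_i$ and $\by_{i+1}$ are linearly independent. We then write
$\by_i\wedge\bz_i=N_i\bn_i$ with $N_i\geq1$ and $\bn_i$ primitive, and we put $H_i=\norm{\bn_i}$. The vector
$\bn_i$ is orthogonal to $\by_i$ and $\by_{i+1}$.
\end{Nota}

\begin{Lem}\label{lem:sizes}
For large $i$ we have
\begin{gather*}
L_i\gg Y_i^{-1},\qquad |\det\by_i|\ll Y_i^{\ee},\qquad \norm{\bz_i}\ll Y_i^{3\ee},\qquad |g_i|\ll Y_i^{4\ee},\\
Y_i^{1-\ee}\ll|t_i|\ll Y_i^{1+3\ee},\qquad Y_i^{1-3\ee}\ll H_iN_i\ll Y_i^{1+3\ee}.
\end{gather*}
Moreover the sequence $(\bz_i)$ is not eventually constant in $\Proj^2$.
\end{Lem}

\begin{proof}
The first three estimates follow from \eqref{eq:estimates} and $|\det\by_i|\geq1$. The fourth follows from
$g_i^2\det\by_{i+1}=\det(\by_i)^2\det\bz_i$. The upper bounds in the second line are now clear, and
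\eqref{eq:rec} gives $|t_i|Y_i\gg Y_{i+1}$. Since $\det\bz_i\neq0$, we have $L(\bz_i)\gg\norm{\bz_i}^{-1}$.
Hence
\[
H_iN_i=\norm{\by_i\wedge\bz_i}=|y_{i,0}|L(\bz_i)+O(L_i\norm{\bz_i})\gg Y_i^{1-3\ee}.
\]
If $(\bz_i)$ were eventually constant, then by \eqref{eq:rec} all $\by_i$ with $i$ large would lie in one
rational plane. So would $\Xi$, which is excluded.
\end{proof}

\begin{Prop}\label{prop:exponent}
Let $h_i=\log H_i/\log Y_i$ and $h=\limsup h_i$. Then
\[
\frac{1-\ee}{1+h}\leq\hlambda_2(\xi)\leq\frac{1+4\ee}{1+h-2\ee}.
\]
\end{Prop}

\begin{proof}
Let $i$ be large. Suppose that a non-zero $\bx\in\ZZ^3$ satisfies $\norm{\bx}\leq H_iY_i^{1-2\ee}$ and
$L(\bx)\leq Y_i^{-1-4\ee}$. From $\bn_i\cdot\by_{i+1}=0$ we get
$|\bn_i\cdot\Xi|\ll H_iL_{i+1}/Y_{i+1}\leq H_iY_i^{-3.9}$. As $H_i\ll Y_i^{1+3\ee}$, it follows that
\[
|\bn_i\cdot\bx|\ll H_iL(\bx)+\norm{\bx}\,|\bn_i\cdot\Xi|=o(1).
\]
So $\bn_i\cdot\bx=0$, and $\bx\wedge\by_i$ is an integer multiple of $\bn_i$. By \eqref{eq:estimates} its
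norm is $o(H_i)$, so it vanishes. Then $\bx$ is an integer multiple of $\by_i$ and $L(\bx)\geq L_i\gg Y_i^{-1}$,
a contradiction. This proves the upper bound.

Now let $Y_i\leq X<Y_{i+1}$. If $X\leq H_iY_i$, then $L(\by_i)\leq X^{-(1-\ee)/(1+h_i)}$. Suppose that
$X>H_iY_i$. The integer points orthogonal to $\bn_i$ form a plane lattice of covolume $H_i$. By Minkowski's
theorem it contains a non-zero point $\bx$ with $\norm{\bx}\leq X$ whose distance to $\RR\by_{i+1}$ is
$O(H_i/X)$. This point satisfies
\[
L(\bx)\ll H_i/X+L_{i+1}\leq X^{-1/(1+h_i)}+X^{-1+\ee},
\]
and the lower bound follows.
\end{proof}

\section{A transcendence measure}\label{sec:measure}

The aim of this section is Corollary~\ref{cor:nonzero}, which says that $\by_i$ lies on no curve of bounded
degree and small height. We use two known results. The first is due to Bugeaud and Schleischitz
\cite[Theorems 2.2 and 2.3]{BS}:
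\begin{equation}\label{eq:BS}
\text{if }\homega_2(\xi)>2,\text{ then }\quad\omega_1(\xi)\leq2\quad\text{and}\quad
\omega_2(\xi)\leq\frac{\homega_2(\xi)}{\homega_2(\xi)-2},
\end{equation}
where $\omega_1(\xi)+1$ is the irrationality exponent of $\xi$. The second is a special case of Evertse's
quantitative Subspace Theorem \cite{Ev}. For each $D\geq1$ there is an integer $\tau(D)$ such that, for
every complex algebraic number $\alpha$ of degree at most $D$, the primitive points $\bx\in\ZZ^3$ with
\begin{equation}\label{eq:subspace}
\norm{\bx}\geq2H(\alpha)^2\quad\text{and}\quad |x_0|\,|x_0\alpha-x_1|\,|x_0\alpha^2-x_2|<\norm{\bx}^{-1/2}
\end{equation}
lie in the union of at most $\tau(D)$ planes through the origin.

The next result is of the kind proved in \cite{AB}. We give the argument because we need an exponent which
does not depend on $\xi$.

\begin{Prop}\label{prop:measure}
Let $w>2$ and $D\geq1$. There is $K=K(w,D)$ such that, if $\homega_2(\xi)\geq w$, then
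$|\xi-\alpha|\gg H(\alpha)^{-K}$ for all algebraic numbers $\alpha$ of degree at most $D$.
\end{Prop}

\begin{proof}
Put $\omega=1+w/(w-2)$. By \eqref{eq:BS} we have $|\bn\cdot\Xi|\gg\norm{\bn}^{-\omega}$ for all non-zero
$\bn\in\ZZ^3$. Choose an integer $m$ with $1.9^m>2\omega+3$ and put $M=(m+1)\tau(D)$. Fix a large index $i_0$,
independent of $\alpha$, and let $j\geq i_0$ be minimal with $Y_j\geq2H(\alpha)^2$. Then $Y_j\ll H(\alpha)^6$.

Suppose that $|\xi-\alpha|\leq Y_{j+M}^{-2}$. For $j\leq k\leq j+M$ and $\bx=\by_k$, the product in
\eqref{eq:subspace} is $O(Y_k^{-0.98})$. So these $M+1$ points satisfy \eqref{eq:subspace}, and $m+2$ of them
lie in one plane. Let $k_1<k_2$ be the first two of their indices and let $k_3\geq k_2+m$ be the last. The vector
$\bn=\by_{k_1}\wedge\by_{k_2}$ is non-zero, has norm at most $Y_{k_2}^2$ and is orthogonal to $\by_{k_3}$. Thus
\[
Y_{k_2}^{-2\omega}\ll|\bn\cdot\Xi|\ll\norm{\bn}/Y_{k_3}\leq Y_{k_2}^{2-1.9^m},
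\]
which is impossible if $i_0$ is large enough. Hence $|\xi-\alpha|>Y_{j+M}^{-2}\geq Y_j^{-2\cdot3^M}$, and we may take
$K=12\cdot3^M$.
\end{proof}

\begin{Cor}\label{cor:nonzero}
Let $w>2$ and $D\geq1$. There is $\kappa=\kappa(w,D)>0$ with the following property. If
$\homega_2(\xi)\geq w$ and $i$ is large, then $\Phi(\by_i)\neq0$ for every non-zero form
$\Phi\in\ZZ[x_0,x_1,x_2]$ of degree $D$ with $\norm{\Phi}\leq Y_i^{\kappa}$.
\end{Cor}

\begin{proof}
Suppose that $\Phi(\by_i)=0$. Divide $\Phi$ by the largest power of the form $\det$ which divides it. The quotient
$\Psi$ has integer coefficients, satisfies $\norm{\Psi}\ll\norm{\Phi}$, and still vanishes at $\by_i$. The
polynomial $F(T)=\Psi(1,T,T^2)$ is non-zero, has degree at most $2D$, and satisfies
$|F(\xi)|\ll\norm{\Phi}/Y_i$. Each root $\alpha$ of $F$ has $H(\alpha)\ll\norm{\Phi}$. So
Proposition~\ref{prop:measure} gives $|F(\xi)|\gg\norm{\Phi}^{-2DK}$ with $K=K(w,2D)$. This is a
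contradiction for $\kappa=1/(2DK+2)$ and $i$ large.
\end{proof}

\section{The content of $\by_i\wedge\bz_i$}\label{sec:gcd}

This section is devoted to the following estimate, which is the core of the paper.

\begin{Prop}\label{prop:gcd}
For each $\ell\geq1$ there is a constant $C_\ell$, depending only on $\ell$, with the following properties.
\begin{enumerate}
\item For all large $i$ we have
\[
\frac{\log N_i}{\log Y_i}\geq\nu_i-2^{-\ell}-C_\ell\,\ee .
\]
\item If $\homega_2(\xi)\geq w>2$ and $\ee$ is small enough in terms of $w$ and $\ell$, then for all large $i$ we have
\[
\frac{\log N_i}{\log Y_i}\leq\nu_i+3\cdot2^{-\ell/2}+C_\ell\,\ee .
\]
\end{enumerate}
\end{Prop}

\begin{Nota}
We fix $\ell$ and put $J_i'=\{j\in J_i\,;\,j\geq i-\ell\}$. A quantity is \emph{negligible} if, for large $i$, its
absolute value is at most $C\ee\log Y_i$ with $C$ depending only on $\ell$. An integer is \emph{small} if
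it is non-zero and the logarithm of its absolute value is negligible. Let $i-\ell\leq j\leq i$. By Lemma~\ref{lem:sizes}, the integers
$g_j$ and $\det\by_j$ are small, while $\log\norm{\bz_j}$ and $\log|t_j|-2^{j-i}\log Y_i$ are negligible.
\end{Nota}

\subsection{The lower bound}

\begin{proof}[Proof of Proposition~\ref{prop:gcd}(a)]
Let $j\in J_i'$. Define integer vectors by $\bw_{j+1}=\bz_j$ and $\bw_{k+1}=[\bw_k,\bz_k]$ for $j<k<i$. By the
definition of $J_i$, the vector $\bw_i$ is proportional to $\bz_i$, and the integers $b(\bw_k,\bz_k)$ with $j<k<i$ are
non-zero, hence small. We claim that there are small integers $a_k$ and $a_k'$ with
\begin{equation}\label{eq:congruence}
a_k\by_k\equiv a_k'\bw_k\pmod{t_j}\qquad(j<k\leq i).
\end{equation}
Indeed, by \eqref{eq:rec} we may take $a_{j+1}=g_j$ and $a_{j+1}'=-\det\by_j$. As the bracket is quadratic in its
first argument, we may then take $a_{k+1}=a_k^2g_k$ and $a_{k+1}'=(a_k')^2$.

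For $k=i$, the congruence \eqref{eq:congruence} shows that $t_j$ divides $a_iN_i$. For $j<k<i$ it gives
$a_kt_k\equiv a_k'\,b(\bw_k,\bz_k)\pmod{t_j}$, so that $\gcd(t_j,t_k)$ is small. Therefore
$\prod_{j\in J_i'}t_j$ divides a small multiple of $N_i$. The result follows, since
$\sum_{j\in J_i'}2^{j-i}\geq\nu_i-2^{-\ell}$.
\end{proof}

\subsection{Pulling back a congruence}

We first extend the notion of content to algebraic points. Let $\bx$ and $\bp$ be distinct points of
$\Proj^2(E)$, where $E$ is a number field. For a finite place $v$ of $E$, let $|\cdot|_v$ extend the usual absolute
value of $\QQ_v$, and use the maximum norm on vectors. We set
\[
d_v(\bx,\bp)=\log\frac{|\bx|_v\,|\bp|_v}{|\bx\wedge\bp|_v}\geq0,\qquad
G(\bx,\bp)=\sum_{v\text{ finite}}\frac{[E_v:\QQ_v]}{[E:\QQ]}\,d_v(\bx,\bp).
\]
The number $G(\bx,\bp)$ does not depend on $E$, and $G(\by_i,\bz_i)=\log N_i$. We use three elementary facts.
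\begin{enumerate}[label=(G\arabic*)]
\item We have $G(\bp,\bp')\leq\hh(\bp)+\hh(\bp')+\log2$.
\item We have $d_v(\bp,\bp')\geq\min\big(d_v(\bx,\bp),d_v(\bx,\bp')\big)$.
\item If $\bx\in\ZZ^3$ is primitive and $\Phi$ is an integer form with $\Phi(\bp)=0$ and $\Phi(\bx)\neq0$, then
$d_v(\bx,\bp)\leq-\log|\Phi(\bx)|_v$.
\end{enumerate}
The first comes from the product formula. The other two hold because two vectors of $v$-adic norm $1$ are
proportional modulo the ideal generated by the coordinates of their wedge product.

\begin{Lem}\label{lem:pullback}
Let $j$ be large, let $\bp\in\cU\setminus\{\by_{j+1}\}$, and put
$B=1+\hh(\bp)+\log\norm{\bz_j}+\log|\det\by_j|$. The points of $\varphi_j^{-1}(\bp)$ have height $O(B)$, and
\[
G(\by_{j+1},\bp)\leq\sum_{\bp'\in\varphi_j^{-1}(\bp)}G(\by_j,\bp')+
\begin{cases}\log|t_j|&\text{if }\bp=\bz_j,\\ O(B)&\text{otherwise,}\end{cases}
\]
with absolute implied constants.
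\end{Lem}

\begin{proof}
Write $\by=\by_j$, $\bz=\bz_j$ and $\delta=\det\bz$. If $\bp=\bz$, the claim follows from
Lemma~\ref{lem:fibres} and from $g_j\,\by_{j+1}\wedge\bz=t_j\,\by\wedge\bz$.

Suppose that $\bp\neq\bz$. Take a representative of $\bp$ with one coordinate equal to $1$, and multiply it by a
square root of $\delta/\det\bp$. Now $\det\bp=\delta$, and the coordinates of $\bp$ and of $\bz\pm\bp$ have height
$O(B)$. With Lemma~\ref{lem:fibres} this gives the first assertion.

The vector $\br=[\by,\bz]/\det\by$ represents $\by_{j+1}$ and has determinant $\delta$. Since $\br+\bz$ is
proportional to $\by$, we have $\by\wedge(\bz\pm\bp)=\by\wedge(\pm\bp-\br)$. Thus, at each finite place $v$,
\begin{equation}\label{eq:local1}
|\by\wedge(\bz+\bp)|_v\,|\by\wedge(\bz-\bp)|_v\leq|\bp-\br|_v\,|\bp+\br|_v .
\end{equation}
Put $m_v=\max(1,|\bp|_v,|\br|_v)$, $\beta=b(\bp,\br)$ and $\be=b(\bp,\br)\br-b(\br,\br)\bp$. The coordinates of
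$\be$ are integer bilinear forms in $\br$ and $\bp\wedge\br$, so $|\be|_v\leq m_v|\bp\wedge\br|_v$. Moreover
\[
2\delta(\bp\pm\br)=(\beta\pm2\delta)\br-\be\qquad\text{and}\qquad(\beta+2\delta)(\beta-2\delta)=b(\bp,\be).
\]
As $|\beta\pm2\delta|_v\leq m_v^2$ and $|\be|_v\leq m_v^3$, we deduce that
\begin{equation}\label{eq:local2}
|2\delta|_v^2\,|\bp-\br|_v\,|\bp+\br|_v\leq m_v^4\,|\bp\wedge\br|_v .
\end{equation}
Neither of the points $\bz\pm\bp$ is equal to $\by$, by Lemma~\ref{lem:fibres} and because $\bp\neq\by_{j+1}$.
So \eqref{eq:local1} and \eqref{eq:local2} yield
\[
d_v(\br,\bp)\leq\sum_{\pm}\Big(d_v(\by,\bz\pm\bp)-\log|\bz\pm\bp|_v\Big)+6\log m_v-2\log|2\delta|_v .
\]
We sum over the finite places, using $|\br|_v\leq|\det\by|_v^{-1}$ and the product formula. This gives
\[
G(\by_{j+1},\bp)\leq G(\by,\bz+\bp)+G(\by,\bz-\bp)+O(B).
\]
If $\bz\pm\bp$ lies on the conic, its term is at most $\log|\det\by|$, by (G3) with $\Phi=\det$. Otherwise it
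belongs to $\varphi_j^{-1}(\bp)$.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Proposition~\ref{prop:gcd}(b)]
Let $i$ be large. Put $\Sigma_i=\{\bz_i\}$ and $\Sigma_j=\varphi_j^{-1}(\Sigma_{j+1})$ for $j=i-1,\dots,i-\ell$. By
Lemma~\ref{lem:fibres} the set $\Sigma_j$ has at most $2^{i-j}$ elements. It is stable under Galois conjugation, and
\[
j\in J_i\iff\bz_j\in\Sigma_{j+1}.
\]
We have $\by_j\notin\Sigma_j$, since otherwise $\by_i$ would be proportional to $\bz_i$. So
Lemma~\ref{lem:pullback} applies to every point of $\Sigma_{j+1}$. It shows first, by descending induction, that
the points of all the sets $\Sigma_j$ have negligible height. Since distinct points have disjoint fibres, it then shows
that the sums $G_j=\sum_{\bp\in\Sigma_j}G(\by_j,\bp)$ satisfy, up to negligible terms,
\[
G_{j+1}\leq G_j+\log|t_j|\quad\text{if }j\in J_i,\qquad G_{j+1}\leq G_j\quad\text{otherwise.}
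\]
As $G_i=\log N_i$, we obtain, up to a negligible term,
\begin{equation}\label{eq:descent}
\log N_i\leq\nu_i\log Y_i+G_{i-\ell}.
\end{equation}

It remains to bound $G_{i-\ell}$. Write $\Sigma=\Sigma_{i-\ell}$ and $\by=\by_{i-\ell}$, and put
$D=\lceil2^{(\ell+1)/2}\rceil$. The space of ternary forms of degree $D$ has dimension greater than $2^\ell$.
So the forms which vanish on $\Sigma$ make up a non-zero subspace, which is defined over $\QQ$. The
vectors of its reduced echelon basis are rational, and by Cramer's rule their entries have negligible height.
Clearing denominators, we get a non-zero integer form $\Phi$ of degree $D$ which vanishes on $\Sigma$, with
$\log\norm{\Phi}$ negligible. If $\ee$ is small enough in terms of $w$ and $\ell$, then
$\norm{\Phi}\leq Y_{i-\ell}^{\kappa(w,D)}$, and Corollary~\ref{cor:nonzero} gives $\Phi(\by)\neq0$.

At a finite place $v$, we bound the largest of the numbers $d_v(\by,\bp)$ with $\bp\in\Sigma$ by (G3), and the
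others by (G2). This gives
\[
\sum_{\bp\in\Sigma}d_v(\by,\bp)\leq-\log|\Phi(\by)|_v+\sum_{\substack{\bp,\bp'\in\Sigma\\ \bp\neq\bp'}}d_v(\bp,\bp').
\]
We sum over $v$ and apply (G1). Up to negligible terms, we find
\[
G_{i-\ell}\leq\log|\Phi(\by)|\leq D\,2^{-\ell}\log Y_i\leq3\cdot2^{-\ell/2}\log Y_i .
\]
Together with \eqref{eq:descent}, this completes the proof.
\end{proof}

\section{The possible values of $\nu$}\label{sec:nu}

We now study the sets $J_i$. In this section equalities between points are meant in $\Proj^2$.

\begin{Prop}\label{prop:nu}
Exactly one of the following cases occurs.
\begin{enumerate}
\item We have $\bz_i=\bz_{i-1}$ for infinitely many $i$. Then $\nu\leq1/5$.
\item We have $\bz_i\neq\bz_{i-1}$ for all large $i$, and $i-2\notin J_i$ for infinitely many $i$. Then $\nu\leq1/7$.
\item We have $\bz_i\neq\bz_{i-1}$ and $i-2\in J_i$ for all large $i$. Then $\nu=1/3$, and $\xi$ is of Jacobsthal type.
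\end{enumerate}
\end{Prop}

\begin{proof}
Let $j<k<i$ with $j\in J_k$. The orbit of $\bz_j$ in \eqref{eq:J} reaches $\bz_k$, which is fixed by
$\varphi_k$. From then on it coincides with the orbit of $\bz_k$. Hence
\begin{equation}\label{eq:nested}
J_k\subset J_i\ \text{ if }k\in J_i,\qquad J_k\cap J_i=\emptyset\ \text{ if }k\notin J_i .
\end{equation}
Note also that $i-1\in J_i$ if and only if $\bz_i=\bz_{i-1}$, and that $\sum_{j<k}2^j<2^k$.

In case (a), Lemma~\ref{lem:sizes} gives infinitely many $i$ with $\bz_{i-2}=\bz_{i-1}\neq\bz_i$. For these $i$,
neither $i-1$ nor $i-2$ belongs to $J_i$. So $J_i$ and $J_{i-2}$ are disjoint subsets of $\{0,\dots,i-3\}$, and
$4\nu_i+\nu_{i-2}\leq1$.

In case (b), let $i$ be large with $i-2\notin J_i$. By \eqref{eq:nested} the sets $J_i$, $J_{i-1}$ and $J_{i-2}$ are
pairwise disjoint subsets of $\{0,\dots,i-3\}$. So $4\nu_i+2\nu_{i-1}+\nu_{i-2}\leq1$.

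In case (c), for large $i$ the set $J_i$ contains $\{i-2\}\cup J_{i-2}$. So $4\nu_i\geq1+\nu_{i-2}$, and $\nu\geq1/3$. On the
other hand $J_i$ and $J_{i-1}$ are disjoint subsets of $\{0,\dots,i-2\}$. So $2\nu_i+\nu_{i-1}\leq1$, and
$\nu\leq1/3$. Finally $i-2\in J_i$ gives $\bz_i=[\bz_{i-2},\bz_{i-1}]$. With \eqref{eq:rec}, this shows that $\xi$ is of
Jacobsthal type.
\end{proof}

\section{Examples of numbers of doubling type}\label{sec:examples}

In the examples below the points $\bz_i=(0,1,c_i)$ lie on a tangent to the conic. The map $\varphi_i$ is
defined at every point $(0,1,c)$ and sends it to $(0,1,2c-c_i)$. Therefore
\begin{equation}\label{eq:Jtangent}
j\in J_i\iff c_i=2^{i-j-1}c_j-\sum_{j<k<i}2^{i-1-k}c_k .
\end{equation}

\subsection{Sharpness of the constants}

\begin{Prop}\label{prop:examples}
Let $(c_i)_{i\geq0}$ be a sequence of integers which is not eventually constant and satisfies
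$\log(2+|c_i|)=o(2^i)$. Put $\bz_i=(0,1,c_i)$, $\by_0=(17,4,1)$ and $\by_{i+1}=[\by_i,\bz_i]$. Then $(\by_i)$ is a
doubling sequence for a number $\xi$ which is neither rational nor quadratic, and $(\bz_i)$ is the sequence attached to it.
\end{Prop}

\begin{proof}
By \eqref{eq:bracket} we have $\det\by_i=\pm1$ and $[\by_i,\by_{i+1}]=\bz_i$. Write $x_i=y_{i,0}$ and
$\xi_i=y_{i,1}/x_i$. Then
\[
x_{i+1}=(c_i-2\xi_i)x_i^2,\qquad \xi_{i+1}=\xi_i\pm1/x_{i+1},\qquad y_{i,2}=x_i\xi_i^2\pm1/x_i .
\]
As long as $\xi_i\in[1/6,1/3]$, we have $x_i^2/3\leq|x_{i+1}|\leq(1+|c_i|)x_i^2$. By induction we get
$|x_i|\geq3(17/3)^{2^i}$ and $|\xi_i-4/17|<1/50$ for all $i$. So $\xi_i$ tends to a limit $\xi$ with
$|\xi-\xi_i|\ll x_i^{-2}$. It follows that $L(\by_i)\ll Y_i^{-1}$ and that $\log Y_{i+1}/\log Y_i$ tends to $2$.

If a non-zero $\bn\in\ZZ^3$ were orthogonal to $\Xi$, it would be orthogonal to $\by_i$, and thus to $\bz_i$, for all
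large $i$. Since $(c_i)$ is not eventually constant, $\bn$ would be a multiple of $(1,0,0)$, which is absurd.
\end{proof}

\begin{Exe}\label{ex:three}
The following choices realize the extreme value of $\nu$ in each case of Proposition~\ref{prop:nu}.
\begin{enumerate}
\item Let $c_{2k}=c_{2k+1}=(-4)^k$. Then $2k\in J_{2k+1}$, and $2k-3\in J_{2k}$ by \eqref{eq:Jtangent}. By
\eqref{eq:nested}, $J_{2k}$ contains $\{2k-3,2k-4\}\cup J_{2k-4}$. So $16\nu_{2k}\geq3+\nu_{2k-4}$, while
$\nu_{2k+1}\geq1/2$. Hence $\nu=1/5$.
\item Let $(c_0,c_1,c_2)=(1,-1,-2)$ and $c_{i+3}=8c_i$. Consecutive terms are distinct, and $i-2\notin J_i$ when
$i\equiv2\pmod3$. We have $c_i=4c_{i-3}-2c_{i-2}-c_{i-1}$, so $i-3\in J_i$ and $8\nu_i\geq1+\nu_{i-3}$. Hence
$\nu=1/7$. The points $\by_{i-1},\by_i,\by_{i+1}$ span the same space as $\bz_{i-1},\by_i,\bz_i$, so they are
linearly independent.
\item Let $c_i=(-2)^i$. Then $c_i=2c_{i-2}-c_{i-1}$, so $i-2\in J_i$ and $\nu=1/3$.
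\end{enumerate}
\end{Exe}

\subsection{Continued fractions}

Let $(a_i)_{i\geq0}$ be a bounded sequence of positive integers which is not eventually constant. Let $\pi_0$ be a
non-empty palindrome on the positive integers, and put $\pi_{i+1}=\pi_ia_i\pi_i$. Let $\xi=[0;\pi_\infty]$, where
$\pi_\infty$ is the limit word. Denote by $\by_i$ the product of the matrices
$\left(\begin{smallmatrix}a&1\\1&0\end{smallmatrix}\right)$ over the letters $a$ of $\pi_i$. This matrix is
symmetric, and we view it as a point of $\ZZ^3$. As in \cite{BL}, we have $L(\by_i)\ll Y_i^{-1}$ and
$Y_{i+1}\asymp Y_i^2$. Moreover $\by_{i+1}=-[\by_i,(0,1,-a_i)]$. The last paragraph of the previous proof shows that $\xi$ is
not quadratic. So $\xi$ is of doubling type, and Theorem~\ref{thm:formula} gives its uniform exponents through
\eqref{eq:Jtangent} with $c_i=-a_i$. They do not depend on $\pi_0$.

Suppose for instance that $(a_i)$ takes only two values, and let $I$ be the closed interval spanned by the
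$c_i$. If $c\neq c_k$ and $c$ is not interior to $I$, then $2c-c_k\notin I$. So $j\in J_i$ forces $c_j=\dots=c_i$,
and $J_i$ is empty whenever $a_i\neq a_{i-1}$. Thus $\homega_2(\xi)=2$ for all these numbers.

\section{Proofs of Theorems \ref{thm:formula}, \ref{thm:gap} and \ref{thm:rigid}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
We may assume that $\eta<1/2$. Put $w=2/(1-2\eta)$ and $\mu=\liminf\log N_i/\log Y_i$. By Lemma~\ref{lem:sizes} we
have $|h-(1-\mu)|\leq3\ee$. So Proposition~\ref{prop:exponent} gives
\[
\hlambda_2(\xi)=\frac1{2-\mu}+O(\ee)
\]
with an absolute implied constant. Choose $\ell$ large in terms of $\eta$, and then $\ee$ small in terms of $\eta$ and
$\ell$. Proposition~\ref{prop:gcd}(a) gives $\hlambda_2(\xi)\geq1/(2-\nu)-\eta$. If $\homega_2(\xi)\geq w$, then
Proposition~\ref{prop:gcd}(b) gives $\hlambda_2(\xi)\leq1/(2-\nu)+\eta$. Otherwise \eqref{eq:Jarnik} gives
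$\hlambda_2(\xi)<1/2+\eta$, and the same bound holds because $\nu\geq0$. For a doubling sequence we let $\eta$
tend to $0$ and apply \eqref{eq:Jarnik}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By Theorem~\ref{thm:formula}, the three cases of Proposition~\ref{prop:nu} give respectively
\[
\homega_2(\xi)\leq9/4,\qquad\homega_2(\xi)\leq13/6,\qquad\homega_2(\xi)=5/2 .
\]
Example~\ref{ex:three} shows that each of these values occurs. If $\bz_i=\bz_{i-1}$ in $\Proj^2$, then
$\by_{i-1},\by_i,\by_{i+1}$ are linearly dependent by \eqref{eq:rec}. So the first case is excluded by the additional
hypothesis.

In the third case $\xi$ is of Jacobsthal type and $\hlambda_2(\xi)=3/5$. Proposition~\ref{prop:gcd}(a) gives
$H_i\leq Y_i^{2/3+o(1)}$. Since $|\bn_i\cdot\Xi|\leq H_iY_i^{-4+o(1)}$, we get $\omega_2(\xi)\geq5$, and equality
follows from \eqref{eq:BS}. The points $\by_i$ show that $\lambda_2(\xi)\geq1$. If $\lambda_2(\xi)>1$, then by
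\eqref{eq:estimates} there are infinitely many primitive points $\bx$ with $L(\bx)\leq\norm{\bx}^{-1}$ and
$\det\bx=0$. They have the form $\pm(q^2,pq,p^2)$ with $|q\xi-p|\ll|q|^{-3}$, which contradicts \eqref{eq:BS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Choose $\eta>0$ with $\eta<4/9-1/w$, and take $\ee$ from Theorem~\ref{thm:formula}. If $\xi$ has an
$\ee$-doubling sequence and $\homega_2(\xi)\geq w$, then
\[
\frac1{2-\nu}\geq1-\frac1w-\eta>\frac59 .
\]
So $\nu>1/5$, and we are in case (c) of Proposition~\ref{prop:nu}.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AB} B.~Adamczewski and Y.~Bugeaud, Mesures de transcendance et aspects quantitatifs de la m\'ethode de
Thue--Siegel--Roth--Schmidt, \emph{Proc. London Math. Soc.} 101 (2010), 1--26.
\bibitem{BBG} J.~Bellissard, A.~Bovier and J.-M.~Ghez, Spectral properties of a tight binding Hamiltonian with
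period doubling potential, \emph{Comm. Math. Phys.} 135 (1991), 379--399.
\bibitem{BL} Y.~Bugeaud and M.~Laurent, Exponents of Diophantine approximation and Sturmian continued fractions,
\emph{Ann. Inst. Fourier} 55 (2005), 773--804.
\bibitem{BS} Y.~Bugeaud and J.~Schleischitz, On uniform approximation to real numbers, \emph{Acta Arith.} 175 (2016),
255--268.
\bibitem{DS} H.~Davenport and W.~M.~Schmidt, Approximation to real numbers by algebraic integers, \emph{Acta Arith.} 15
(1969), 393--416.
\bibitem{Ev} J.-H.~Evertse, An improvement of the quantitative Subspace Theorem, \emph{Compositio Math.} 101 (1996),
225--311.
\bibitem{Fi} S.~Fischler, Palindromic prefixes and Diophantine approximation, \emph{Monatsh. Math.} 151 (2007), 11--37.
\bibitem{Ja} V.~Jarn\'ik, Zum Khintchineschen ``\"Ubertragungssatz'', \emph{Trav. Inst. Math. Tbilissi} 3 (1938), 193--212.
\bibitem{Ma} Y.~Matsuzawa, Growth of generalized greatest common divisors along orbits of self-rational maps on
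projective varieties, preprint, 2025.
\bibitem{Po} A.~Po\"els, Exponents of Diophantine approximation in dimension $2$ for numbers of Sturmian type,
arXiv:1711.07896.
\bibitem{R04} D.~Roy, Approximation to real numbers by cubic algebraic integers I, \emph{Proc. London Math. Soc.} 88
(2004), 42--62.
\bibitem{R07} D.~Roy, On two exponents of approximation related to a real number and its square, \emph{Canad. J. Math.}
59 (2007), 211--224.
\bibitem{Si} J.~H.~Silverman, Generalized greatest common divisors, divisibility sequences, and Vojta's conjecture for
blowups, \emph{Monatsh. Math.} 145 (2005), 333--350.
\bibitem{Ze} D.~Zelo, \emph{Simultaneous approximation to real and $p$-adic numbers}, Ph.D. thesis, University of Ottawa.
\end{thebibliography}

\end{document}
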